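\documentclass[12pt]{amsart}
\usepackage{amssymb, amsfonts, amsmath}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Gr}{\mathop{\rm Gr}\nolimits}
\newcommand{\Grhat}{\mathop{\widehat{\rm Gr}}\nolimits}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\sh}{sh}

\theoremstyle{plain}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem{corS}[subsection]{Corollary}

\theoremstyle{definition}
\newtheorem{rem}[subsubsection]{Remark}
\newtheorem{defn}[subsubsection]{Definition}
\newtheorem{exa}[subsubsection]{Example}

\begin{document}

\title[Pl\"ucker bases for affine Schubert varieties]
{On Pl\"ucker bases and linear equations for affine Schubert varieties}
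\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Kreiman, Lakshmibai, Magyar and
Weyman: on each member of a certain chain of affine Schubert varieties
of type A, the admissible Pl\"ucker coordinates are a basis for the
sections of the basic line bundle. We regard a section as an invariant
polynomial in one vector, and we find all such polynomials by dividing
by the first variable. The argument is valid in every characteristic
and needs no representation theory.

We deduce their description of the linear equations of these varieties,
and of the affine Grassmannian, by shuffles. The same division also
proves Etesse's theorem on differentially homogeneous polynomials, the
former Schmidt--Kolchin conjecture.
\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $n\ge 2$ and an algebraically closed field $K$, with no
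restriction on its characteristic. Put $F=K((t))$ and $A=K[[t]]$. The
affine Grassmannian $\SL_n(F)/\SL_n(A)$ lies in an infinite
Grassmannian, whose Pl\"ucker coordinates $p_I$ restrict to sections of
the basic line bundle $L$. Call $p_I$ admissible if consecutive entries
of $I$ differ by at most $n$. Kreiman, Lakshmibai, Magyar and Weyman
\cite{klmw} single out a chain of Schubert varieties $X$ which exhausts
the affine Grassmannian. They prove that the admissible coordinates not
vanishing on $X$ are a basis of $H^0(X,L)$, and conclude that certain
sums of coordinates, the shuffles, account for all the linear equations
of the affine Grassmannian
\cite[Theorem 4.6.3, Corollary 4.6.4, Theorem 4.6.5]{klmw}.

Their proof of the basis theorem has three parts. Straightening by
shuffles shows that the admissible coordinates span all the others. A
family of quadratic relations, used in several nested inductions, shows
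that they are independent. Finally, the fact that the Pl\"ucker
coordinates span the whole of $H^0(X,L)$ is taken from Kac--Moody theory.

In this paper we replace the three parts by one induction. A general
point of $X$ is generated, modulo a fixed lattice, by a single vector
$v$. A section of $L$ therefore gives a homogeneous polynomial $f(v)$,
of degree $k$ say, such that
$$f(v+z\,tv)=f(v)\qquad(z\in K)\,.$$
Set the first coordinate of $v$ equal to zero. Either $f$ survives, as
a polynomial of the same kind, or $f$ is that coordinate times an
invariant of degree $k-1$. No $f$ survives $n$ such steps, since the
coefficient of $z^k$ above gives $f(tv)=0$. The admissible minors obey
exactly the same recursion, so they are a basis (Proposition
\ref{minors}, Theorem \ref{main1}). The only result we quote is Serre's
theorem that forms of large degree cut out a complete linear system on
a projective variety. The statements about linear equations then follow
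by triangularity (Theorem \ref{main2}, Corollary \ref{finite}).

The chain, its matrix presentation, and the plan of restricting from
one member to the next all come from \cite{klmw}, as does the
straightening step of \S\ref{shuffles}. Viewing sections as
semi-invariant polynomials is the classical Borel--Weil device. The
companion paper \cite{klmw0} gives Pl\"ucker bases for the duals of all
level-one Demazure modules, by means of Demazure crystals and a roof
algorithm; we treat only the varieties of \cite{klmw}. Muthiah, Weekes
and Yacobi \cite{mwy} start from the theorem on linear equations,
interpret the shuffles by symmetric functions, and prove that they cut
out the affine Grassmannian as an ind-scheme. For the description of
the shuffles through the operator $1+zt$, which we use in Lemma
\ref{vanish}, see \cite{mwy,hnss}.

There is also an application to differential algebra. In characteristic
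zero our invariants are the differentially homogeneous polynomials of
degree $k$ in $n$ variables. The Schmidt--Kolchin conjecture asserts
that they form a space of dimension $n^k$. Reinhart \cite{re} proved
this for $n=2$, and Etesse \cite{et1,et2} proved it in general, together
with the fact that minors span the space (cf.\ \cite{ap}). We do not
use these results; Proposition \ref{minors} proves them anew.

In \S\ref{grass} we set up the varieties and their matrix presentation.
The basis theorem occupies \S\ref{basis}, the linear equations
\S\ref{shuffles}, and the application \S\ref{diff}.

\section{Grassmannians and Schubert varieties}\label{grass}

\subsection{Pl\"ucker coordinates}

Let $K^\infty$ be the space of formal sums $v=\sum_{i\ge N}a_ie_i$,
with $N\in\ZZ$ and $a_i\in K$. We regard each $a_i=a_i(v)$ as a linear
function of $v$, and put
$$E_q:=\{v\in K^\infty\mid a_i(v)=0\ \text{for}\ i<q\}\,.$$
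Let $x$ be the shift $e_i\mapsto e_{i+1}$, and let $t$ act as $x^n$.
Thus $a_i(tv)=a_{i-n}(v)$, and $K^\infty$ becomes $F^n$, with $E_1=A^n$.

The infinite Grassmannian $\Gr_0(\infty)$ is the union of the
Grassmannians $\Gr(N,E_q/E_{N+1})$ for $q\le 1\le N$, a point being
regarded as a subspace $U$ of $K^\infty$ which contains $E_{N+1}$. The
affine Grassmannian $\Grhat_0(n)\cong\SL_n(F)/\SL_n(A)$ consists of the
$U$ with $tU\subset U$, and carries the reduced structure.

Let $\II_0$ be the set of integer sequences $I=(i_1<i_2<\cdots)$ with
$i_j=j$ for $j\gg0$. Note that $i_j\le j$ for every $j$. We write
$I\ge I'$ if $i_j\ge i'_j$ for all $j$. If $u_1,\ldots,u_N$ is a basis
of $U/E_{N+1}$, the Pl\"ucker coordinates of $U$ are
\begin{equation}\label{plucker}
p_I(U)=\begin{cases}
\det\big(a_{i_j}(u_h)\big)_{1\le j,h\le N}&
\text{if $i_j=j$ for all $j>N$,}\\
0&\text{otherwise.}
\end{cases}
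\end{equation}
They are sections of the basic line bundle $L=\cO(1)$.

\begin{defn}
A finite or infinite sequence of integers is \emph{admissible} if
$0<i_{j+1}-i_j\le n$ for all its consecutive entries.
\end{defn}

\subsection{The varieties $X(\tau)$}\label{chain}

For $k\ge1$ and $1\le d\le n$, define $q$ by
\begin{equation}\label{q}
q+(k-1)n+d=k+1\,,
\end{equation}
and put
$$\tau=\tau(k,d):=(q,\ q+n,\ \ldots,\ q+(k-1)n,\ k+1,\ k+2,\ \ldots)
\in\II_0\,.$$
Since $q+kn\ge k+1$, the coordinate subspace belonging to $\tau$ is the
lattice $E_\tau=Ae_q+E_{k+1}$. Let $\cB$ be the Iwahori group, that is,
the group of $A$-linear automorphisms of $K^\infty$ which map each
$E_i$ onto itself. The Schubert variety $X(\tau)$ is the closure of
$\cB E_\tau$ in $\Gr(k,E_q/E_{k+1})$, with its reduced structure.

\begin{rem}\label{dictionary}
These are precisely the varieties of \cite[\S4.4]{klmw}. There $r=sn$,
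all indices are increased by $r(n-1)$, and the members of the chain
$w_s=\tau_1,\ldots,\tau_{r(n-1)+1}=\mathrm{id}$ are listed as tuples
$\varphi_{ij}$ with $1\le i\le r$ and $1\le j\le n$. Undoing the
translation gives
$$\varphi_{ij}=\tau(r+1-i,\ n+1-j)\,,\qquad w_s=\tau(r,n)\,.$$
\end{rem}

Let $\cA_\tau$ be the set of admissible $I\in\II_0$ with $I\ge\tau$. An
admissible $I$ satisfies $i_j\ge i_k-(k-j)n$ for $j\le k$. Hence it
lies in $\cA_\tau$ if and only if $i_j=j$ for $j>k$ and $i_k\ge k+1-d$.
As $d\le n$, truncation therefore identifies $\cA_\tau$ with the set of
admissible $k$-tuples such that $k+1-d\le i_k\le k$.

\subsection{Matrix presentation}

For a $k$-tuple of integers $I=(i_1,\ldots,i_k)$, let
$$D_I(v):=\det\big(a_{i_j-(h-1)n}(v)\big)_{1\le j,h\le k}\,.$$
This is the minor, on the rows $I$, of the matrix with columns
$v,tv,\ldots,t^{k-1}v$. For $k=0$ we put $D_\emptyset=1$. When
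$I\in\II_0$ has $i_j=j$ for $j>k$, we also write $I$ for the $k$-tuple
of its first entries.

\begin{lem}\label{cell}
Let $\tau=\tau(k,d)$. For $v\in E_q$ with $a_q\ne0$, put
$U_v:=Av+E_{k+1}$.
\begin{enumerate}
\item The orbit $\cB E_\tau$ is the set of all $U_v$.
\item The vectors $v,tv,\ldots,t^{k-1}v$ are a basis of $U_v/E_{k+1}$.
In this basis $p_I(U_v)=D_I(v)$ whenever $i_j=j$ for all $j>k$, and
$D_\tau(v)=a_q^k$.
\item If $I\not\ge\tau$, then $p_I$ vanishes on $X(\tau)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $b\in\cB$, then $bE_\tau=U_v$ with $v=be_q$. Conversely, a given
$v$ equals $be_q$ for $b=\sum_{i\ge0}a_{q+i}(v)\,x^i\in\cB$.

(2) The vectors span because $t^kv\in E_{k+1}$. Their submatrix on the
rows $\tau$ is triangular, with $a_q$ along the diagonal. The rest is
(\ref{plucker}).

(3) By (\ref{plucker}) we may suppose that $i_j=j$ for $j>k$. Then
$i_j<q+(j-1)n$ for some $j\le k$. The last $k-j+1$ columns of the
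matrix of $D_I(v)$ vanish in its first $j$ rows, so they are dependent.
\end{proof}

\section{A basis for $H^0(X(\tau),L)$}\label{basis}

\subsection{Invariants and admissible minors}\label{inv}

In this subsection $q$ is an arbitrary integer, and $0\le d\le n$. We
view the elements of $K[a_q,a_{q+1},\ldots]$ as functions on $E_q$. Let
$R_k(q)$ be the space of those $f$ which are homogeneous of degree $k$
and satisfy
$$f(v+z\,tv)=f(v)\qquad\text{for all}\ v\in E_q,\ z\in K\,.$$
Thus $R_0(q)=K$ and $a_q\in R_1(q)$. For $k\ge1$, put
\begin{align*}
R_k(q,d)&:=\{f\in R_k(q)\mid f\ \text{vanishes on}\ E_{q+d}\}\,,\\
\cT_k(q,d)&:=\{\text{admissible $k$-tuples}\ I\mid
0\le i_k-q-(k-1)n<d\}\,.
\end{align*}
There are $d$ choices for $i_k$ and then $n$ for each earlier entry, so
$\#\cT_k(q,d)=dn^{k-1}$.

\begin{lem}\label{two}
Let $k\ge1$.
\begin{enumerate}
\item $R_k(q,n)=R_k(q)$.
\item If $I\in\cT_k(q,d)$, then $D_I(uv)=u(0)^kD_I(v)$ for all $u\in A$
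and $v\in E_q$, and $D_I|_{E_q}\in R_k(q,d)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $f\in R_k(q)$. The coefficient of $z^k$ in $f(v+z\,tv)$ is
$f(tv)$, so $f$ vanishes on $tE_q=E_{q+n}$.

(2) Since $i_k<q+kn$, the vectors $t^hv$ with $h\ge k$ are zero in the
rows $I$. So replacing $v$ by $uv$ multiplies the matrix of $D_I(v)$ on
the right by a triangular matrix with $u(0)$ along the diagonal. If
$v\in E_{q+d}$, then the last column $t^{k-1}v$ is zero in the rows
$I$, because $i_k<q+d+(k-1)n$.
\end{proof}

\begin{prop}\label{minors}
For $k\ge1$, the minors $D_I|_{E_q}$ with $I\in\cT_k(q,d)$ are a basis
of $R_k(q,d)$.
\end{prop}

\begin{proof}
We use induction on $k$ and then on $d$, for all $q$ at once. For $d=0$
the set is empty and the space is zero. Let $d\ge1$. A polynomial on
$E_q$ vanishes on $E_{q+1}$ exactly when it is a multiple $a_qg$, and
$a_qg$ is invariant exactly when $g$ is. Restriction to $E_{q+1}$ thus
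gives an exact sequence
$$0\longrightarrow R_{k-1}(q)\stackrel{a_q}{\longrightarrow}R_k(q,d)
\longrightarrow R_k(q+1,d-1)\,.$$
Our minors lie in the middle term, by Lemma \ref{two}(2). They are of
two kinds.

The tuples with $i_k>q+(k-1)n$ make up $\cT_k(q+1,d-1)$. By induction
on $d$, their minors restrict to a basis of the right-hand term.

If $i_k=q+(k-1)n$, the last column of the matrix of $D_I$ has the
entries $0,\ldots,0,a_q$. Hence
$$D_I=a_qD_{I'}\,,\qquad I'=(i_1,\ldots,i_{k-1})\,.$$
For $k>1$ the entry $i_{k-1}$ runs through $i_k-n,\ldots,i_k-1$, so
$I'$ runs through $\cT_{k-1}(q,n)$. By induction on $k$ and Lemma
\ref{two}(1), the $D_{I'}$ are a basis of the left-hand term. For $k=1$
the same is true, as $D_\emptyset=1$.

The two kinds together are therefore a basis of the middle term.
\end{proof}

\begin{exa}
Take $n=k=d=2$ and $q=1$. The multiples of $a_1$ in the basis are
$D_{13}=a_1^2$ and $D_{23}=a_1a_2$. The remaining minors are
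$D_{24}=a_2^2$ and $D_{34}=a_2a_3-a_1a_4$. On setting $a_1=0$ they
become $a_2^2$ and $a_2a_3$, which are the basis of $R_2(2,1)$.
\end{exa}

\subsection{Sections as invariants}

We shall use the following form of Serre's theorem: \emph{if
$X\subset\PP^N$ is a closed subvariety and $m\gg0$, then every section
of $\cO_X(m)$ is the restriction of a form of degree $m$.} It is
\cite[Theorem III.5.2]{ha} applied to the ideal sheaf of $X$.

\begin{thm}\label{main1}
Let $\tau=\tau(k,d)$. The coordinates $p_I$ with $I\in\cA_\tau$ are a
basis of $H^0(X(\tau),L)$, and every other admissible coordinate
vanishes on $X(\tau)$. In particular, $\dim H^0(X(\tau),L)=dn^{k-1}$.
\end{thm}

\begin{proof}
The vanishing is Lemma \ref{cell}(3). Let $q$ be as in (\ref{q}), so
that $\cA_\tau=\cT_k(q,d)$ by \S\ref{chain}. For
$\sigma\in H^0(X(\tau),L)$, define
$$f_\sigma(v):=a_q^k\cdot\frac{\sigma}{p_\tau}(U_v)\qquad
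(v\in E_q,\ a_q\ne0)\,.$$
By Lemma \ref{cell}(2) this is a regular function on the open set
$a_q\neq0$ of $E_q/E_{k+1}$, that is, an element of
$K[a_q^{\pm1},a_{q+1},\ldots,a_k]$. The linear map
$\sigma\mapsto f_\sigma$ sends $p_I$ to $D_I$, and it is injective
because the $U_v$ are dense in $X(\tau)$. By Proposition \ref{minors},
it only remains to see that $f_\sigma\in R_k(q,d)$.

The lattice $U_v$ does not change when $v$ is multiplied by a unit of
$A$, such as a nonzero constant or $1+zt$. Hence $f_\sigma$ is
homogeneous of degree $k$ and invariant. By Serre's theorem, some power
$\sigma^m$, $m\ge1$, is a form of degree $m$ in the Pl\"ucker
coordinates of $\Gr(k,E_q/E_{k+1})$. Thus $f_\sigma^m$ is a form of
degree $m$ in the minors $D_I$ with $i_k\le k$. These minors are
polynomials, and they vanish on $E_{q+d}$ because
$t^{k-1}E_{q+d}=E_{k+1}$. It follows that $f_\sigma$ has no pole along
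$a_q=0$, and that it vanishes on $E_{q+d}$.
\end{proof}

\section{Linear equations}\label{shuffles}

\subsection{The shuffles}

Extend the notation $p_I$ to all integer sequences with $i_j=j$ for
$j\gg0$, by making it alternating in the entries. For a finite set $J$
of positive integers, let $I^J$ be obtained from $I$ by subtracting $n$
from the entries in the positions $J$. For $I\in\II_0$ and $\ell\ge1$,
the corresponding \emph{shuffle} is
$$\sh_\ell(I):=\sum_{|J|=\ell}p_{I^J}\,.$$
This is a finite sum. Indeed, suppose that $i_j=j$ for $j>r$ and that
$I^J$ has no repeated entry. If $j\in J$ and $j>r+n$, then also
$j-n\in J$. Since $|J|=\ell$, this forces $J\subset[1,r+\ell n]$.

\begin{lem}\label{vanish}
Every shuffle vanishes on $\Grhat_0(n)$.
\end{lem}

\begin{proof}
Let $U\in\Grhat_0(n)$, and let $I,\ell,r$ be as above. Choose
$N\ge r+\ell n$ with $U\supset E_{N+1}$, and a basis $u_1,\ldots,u_N$
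of $U/E_{N+1}$. On this space $t$ is nilpotent, so $1+zt$ has
determinant $1$. Expanding by rows, we get
$$p_I(U)=\det\big(a_{i_j}(u_h)+z\,a_{i_j-n}(u_h)\big)
=\sum_{J\subset[1,N]}z^{|J|}\,p_{I^J}(U)\,.$$
Now compare the coefficients of $z^\ell$.
\end{proof}

For a non-admissible $I\in\II_0$, let $\ell$ be the first position with
$i_{\ell+1}-i_\ell>n$, and put
$$I^+:=(i_1+n,\ldots,i_\ell+n,\,i_{\ell+1},\,i_{\ell+2},\ldots)\in\II_0\,,
\qquad \rho_I:=\sh_\ell(I^+)\,.$$
Define also
$$|I|:=\sum_j(j-i_j)\,,\qquad Q(I):=\sum_j(i_j^2-j^2)\,.$$
Neither quantity changes when finitely many entries are permuted. For
$I\in\II_0$ the numbers $j-i_j$ form a partition of $|I|$, so only
finitely many $I\in\II_0$ have a given value of $|I|$.

\begin{lem}\label{triangular}
We have $\rho_I=p_I+\sum\pm\,p_{I'}$, where each $I'\in\II_0$ that
occurs has $|I'|=|I|$ and $Q(I')<Q(I)$.
\end{lem}

\begin{proof}
Write $I^+=(c_1<c_2<\cdots)$. If $|J|=\ell$, then $|(I^+)^J|=|I|$ and
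$$Q\big((I^+)^J\big)=Q(I^+)+\ell n^2-2n\sum_{j\in J}c_j\,.$$
The right side is largest precisely for $J=[1,\ell]$, and then
$(I^+)^J=I$.
\end{proof}

\subsection{Generation in degree one}

A linear form on $\Gr_0(\infty)$ is a formal sum $\sum c_Ip_I$. We
allow infinite sums, as only finitely many $p_I$ are nonzero on each
finite-dimensional Grassmannian. Suppose that, for any chosen set of
non-admissible $I$, we replace $p_I$ by $\rho_I$. By Lemma
\ref{triangular}, this is a unitriangular change of basis for each
value of $|I|$. So every linear form has a unique expansion in the new
basis, and a finite sum has a finite expansion. The word
``combination'' below is meant in this sense.

\begin{thm}\label{main2}
\begin{enumerate}
\item A linear form vanishes on $X(\tau)$ if and only if it is a
combination of the $p_I$ with $I\not\ge\tau$ and the shuffles $\rho_I$
with $I\ge\tau$ non-admissible.
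\item A linear form vanishes on $\Grhat_0(n)$ if and only if it is a
combination of the shuffles $\rho_I$. Thus the shuffles generate the
degree-one part of the ideal of $\Grhat_0(n)$ in $\Gr_0(\infty)$.
\end{enumerate}
\end{thm}

\begin{proof}
The forms listed do vanish, by Lemmas \ref{cell}(3) and \ref{vanish}.

(1) Any linear form is a combination of the listed ones plus a sum
$\sum_{I\in\cA_\tau}c_Ip_I$. If it vanishes on $X(\tau)$, all these
$c_I$ are zero, by Theorem \ref{main1}.

(2) Any linear form is a combination of the $\rho_I$ plus a sum
$\sum c_Ip_I$ over admissible $I$. Suppose it vanishes on
$\Grhat_0(n)$. Restricting to $X(\tau(k,n))$, we find $c_I=0$ for
$I\in\cA_{\tau(k,n)}$. A given admissible $I$ belongs to this set as
soon as $i_j=j$ for all $j\ge k$.
\end{proof}

Finally, let $r=sn$ and $G=\Gr(r,E_{1-r(n-1)}/E_{r+1})$. This is the
Grassmannian denoted $\Gr(sn,V_s)$ in \cite{klmw}.

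\begin{cor}\label{finite}
Let $\tau=\tau(k,d)$ with $k\le r$. The degree-one part of the ideal of
$X(\tau)$ in $G$ is spanned by the $p_I$ with $I\not\ge\tau$, together
with the shuffles of $r$-tuples
$$\sum_{J\subset[1,r],\ |J|=\ell}p_{(I^+)^J}\,,$$
where $I\ge\tau$ is non-admissible and $\ell$ is the first position with
$i_{\ell+1}-i_\ell>n$.
\end{cor}

\begin{proof}
Every linear form on $G$ extends to $\Gr_0(\infty)$, so we may restrict
Theorem \ref{main2}(1) to $G$. If $I\ge\tau$, then $I^+\ge\tau$, so
$I^+$ has the entry $j$ in each position $j>r$. When
$J\not\subset[1,r]$, the integer $\max J>r$ is missing from $(I^+)^J$,
and $p_{(I^+)^J}$ is zero on $G$. Hence $\rho_I$ restricts to the sum
displayed.
\end{proof}

These are the shuffles used for straightening in
\cite[Proposition 4.3.4]{klmw}. The vanishing coordinates $p_I$, which
are left implicit in \cite[Corollary 4.6.4]{klmw}, are the straightening
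relations with zero right-hand side.

\section{Application to differentially homogeneous polynomials}
\label{diff}

Suppose for the moment that $K$ has characteristic zero. A polynomial
$P$ in $y_1,\ldots,y_n$ and their derivatives, with coefficients in $K$,
is \emph{differentially homogeneous} of degree $k$ if
$$P(uy_1,\ldots,uy_n)=u^kP(y_1,\ldots,y_n)$$
for a differential indeterminate $u$. Substitute $j!\,a_{i+jn}$ for
$y_i^{(j)}$. Then $P$ becomes a polynomial function $f$ on $E_1=A^n$,
and by the Leibniz rule the condition becomes
\begin{equation}\label{dh}
f(uv)=u(0)^kf(v)\qquad(u\in A,\ v\in A^n)\,.
\end{equation}
In this form it makes sense in any characteristic. The following
corollary is thus, in characteristic zero, the theorem of Etesse
\cite{et1}.

\begin{corS}
For $k\ge1$, the polynomials satisfying \textup{(\ref{dh})} form a
space of dimension $n^k$, with basis $\{D_I\mid I\in\cT_k(1,n)\}$.
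\end{corS}

\begin{proof}
Taking $u$ constant, and then $u=1+zt$, shows that such a polynomial
lies in $R_k(1)=R_k(1,n)$. By Proposition \ref{minors} the given minors
are a basis of this space, and by Lemma \ref{two}(2) each of them
satisfies (\ref{dh}).
\end{proof}

\begin{thebibliography}{9}

\bibitem{ap} R. Ait El Manssour and G. Pogudin, \emph{Wronskians form
the inverse system of the arcs of a double point}, J. Algebraic Combin.
\textbf{62} (2025), article 53.

\bibitem{et1} A. Etesse, \emph{On the Schmidt--Kolchin conjecture on
differentially homogeneous polynomials. Applications to (twisted) jet
differentials on projective spaces}, arXiv:2302.02634.

\bibitem{et2} A. Etesse, \emph{On the algebraic structure of
differentially homogeneous polynomials}, arXiv:2410.17946.

\bibitem{hnss} M. A. Hahn, G. Nebe, M. Stanojkovski and B. Sturmfels,
\emph{Subspaces fixed by a nilpotent matrix}, arXiv:2207.00802.

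\bibitem{ha} R. Hartshorne, \emph{Algebraic Geometry}, Graduate Texts
in Mathematics \textbf{52}, Springer, 1977.

\bibitem{klmw0} V. Kreiman, V. Lakshmibai, P. Magyar and J. Weyman,
\emph{Standard bases for affine $\SL(n)$-modules}, arXiv:math/0411017.

\bibitem{klmw} V. Kreiman, V. Lakshmibai, P. Magyar and J. Weyman,
\emph{On ideal generators for affine Schubert varieties},
arXiv:math/0411127.

\bibitem{mwy} D. Muthiah, A. Weekes and O. Yacobi, \emph{The equations
defining affine Grassmannians in type A and a conjecture of Kreiman,
Lakshmibai, Magyar, and Weyman}, arXiv:1708.06076.

\bibitem{re} G. Reinhart, \emph{The Schmidt--Kolchin conjecture},
J. Symbolic Comput. \textbf{28} (1999), 611--630.

\end{thebibliography}

\end{document}
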